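\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage[left=2.5cm,right=2.5cm,top=3cm,bottom=3cm]{geometry}

\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\adj}{\mathrm{adj}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cQ}{\mathcal{Q}}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thm*}{Theorem}

\begin{document}

\title[Stable singularities of Mishchenko--Fomenko and Gaudin systems]{On the stable singularities of Mishchenko--Fomenko and Gaudin systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
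A regular semisimple element of $\mathfrak{gl}_n$ and a finite collection of regular adjoint orbits determine a Gaudin system, which is a Mishchenko--Fomenko system if there is only one orbit. We decide which singular points of these systems are stable, in the sense that all of their analytic integrable deformations are trivial. Stability holds if and only if the spectral curves versally deform those singular points at which the spectral sheaf is not invertible. We deduce that integrable systems have indecomposable stable singularities of every corank, and that each reduced plane curve singularity underlies a stable singularity of a Mishchenko--Fomenko system.
\end{abstract}

\maketitle

{\small\tableofcontents}

\section{Introduction}
\subsection{Context and main results}
An \textit{integrable system} on a $2u$-dimensional complex symplectic manifold $(M,\omega)$ is a generically submersive holomorphic map $F:M\longrightarrow\C^u$ with Poisson-commuting components. Its \textit{corank} at $x\in M$ is $u-\mathrm{rank}(dF_x)$. An \textit{integrable deformation} of the germ of $F$ at $x$ is a holomorphic family $(\omega_t,F_t)$, $t\in(\C^k,0)$, of symplectic forms and integrable systems near $x$, with $(\omega_0,F_0)=(\omega,F)$. The deformation is \textit{trivial} if
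$$F_t\circ\varphi_t=\tau_t\circ F$$
for holomorphic families of local biholomorphisms $\varphi_t$ and $\tau_t$ that equal the identity at $t=0$. Here $\varphi_t$ need not fix $x$ or be symplectic. We call $F$ \textit{stable} at $x$ if every integrable deformation is trivial.

Finding the stable singularities is a basic open problem in the local theory of integrable systems. Non-degenerate singularities have normal forms \cite{Vey} and persist under perturbation \cite{KO}. There are also stability theorems for degenerate singularities of corank one \cite{Kalashnikov,CdV,Kudryavtseva} and for the Hamiltonian Hopf bifurcation \cite{vdM}, all of which involve a reduction to one degree of freedom. Garay \cite{Garay} gives a general cohomological criterion for a symplectic version of stability. We are not aware of a stability theorem that covers degenerate singularities of arbitrary corank in a concrete class of systems.

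Mishchenko--Fomenko systems \cite{MF} and Gaudin systems form a natural class in which to study this problem. Set $\g:=\mathfrak{gl}_n$ with $n\geq 2$. Fix $a=\mathrm{diag}(a_1,\ldots,a_n)$ with distinct entries, distinct points $z_1,\ldots,z_d\in\C$, and regular adjoint orbits $O_1,\ldots,O_d\subseteq\g$. Each $x=(x_1,\ldots,x_d)\in\g^d$ determines
$$L_x(\lambda):=q(\lambda)\Big(a+\sum_{i=1}^d\frac{x_i}{\lambda-z_i}\Big),\qquad A_x(\lambda,\mu):=\mu-L_x(\lambda),\qquad P_x:=\det A_x,$$
where $q(\lambda):=\prod_i(\lambda-z_i)$. Give $\lambda$ weight $1$ and $\mu$ weight $d$, and let $V_k\subseteq\C[\lambda,\mu]$ consist of the polynomials of weight at most $k$. As $x$ ranges over $M:=O_1\times\cdots\times O_d$, the polynomial $P_x$ stays in an affine space $B$ modelled on
$$U:=qV_{(n-1)d-1},\qquad \dim U=u:=\tfrac12 dn(n-1).$$
The map
$$F:M\longrightarrow B,\qquad x\mapsto P_x$$
is an integrable system \cite{AHH,Beauville}, called the \textit{Gaudin system}. If $d=1$ and $z_1=0$, then $L_x=x+\lambda a$ and $F$ is the \textit{Mishchenko--Fomenko system} on the orbit $O_1$.

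The non-degenerate singularities of such systems are studied in \cite{BO,BI,Izosimov}. In particular, Izosimov \cite{Izosimov} obtains the following result.

\begin{thm*}
If the spectral curve $\{P_x=0\}$ is nodal, then $x$ is a regular point or a non-degenerate singular point of $F$.
\end{thm*}

Spectral curves with worse singularities do occur, a recent physical example in a related model being \cite{EGMS}. Our main result decides stability at every point of $M$. To state it, let
$$Z_x:=\{p\in\C^2:\dim\ker A_x(p)\geq 2\}.$$
This is a finite set of singular points of the spectral curve, namely those at which the \textit{spectral sheaf} $\mathrm{coker}(A_x)$ is not invertible. Consider the sum of the corresponding Tjurina algebras,
$$\cQ_x:=\bigoplus_{p\in Z_x}\cO_{\C^2,p}/(P_x,\partial_\lambda P_x,\partial_\mu P_x).$$

\begin{thm}\label{Thm: Main}
Suppose that $x\in M$.
\begin{itemize}
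\item[(i)] If the natural map $U\longrightarrow\cQ_x$ is surjective, then $F$ is stable at $x$.
\item[(ii)] If this map is not surjective, then $F$ is not stable at $x$.
\end{itemize}
\end{thm}

If $x$ lies in a real form of the system, the proof of (i) also trivializes real-analytic deformations by real-analytic maps. Now call a singular germ \textit{indecomposable} if no changes of coordinates in the source and target make it a product of two singular germs.

\begin{cor}\label{Cor: Main}
The following statements hold.
\begin{itemize}
\item[(i)] The system $F$ is stable at $x$ if $\dim\cQ_x\leq n-1$. For $n=2$, it is stable at $x$ if and only if $\dim\cQ_x\leq d$.
\item[(ii)] For each $r\geq 2$, some Gaudin system on a product of $2r-1$ two-spheres has an indecomposable stable singularity of corank $r$.
\item[(iii)] Let $Y$ be a reduced plane curve germ, and $N$ a torsion-free $\cO_Y$-module of rank one that is not free. If $n$ is large enough, every Mishchenko--Fomenko system as above has an indecomposable stable singular point $x$ with $Z_x=\{p\}$, such that the germs of the spectral curve and sheaf at $p$ are isomorphic to $Y$ and $N$.
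\end{itemize}
\end{cor}

These results concern analytic families of perturbations. We make no claim about perturbations that are merely small or smooth, and we do not classify the stable singularities of arbitrary integrable systems.

Section \ref{Section: Ingredients} collects two analytic lemmas and describes the critical locus of $F$. Section \ref{Section: Proof} begins with a stability criterion for general integrable systems. Parts (i) and (ii) of Theorem \ref{Thm: Main} are then proved in \ref{Subsection: i} and \ref{Subsection: ii}, and Corollary \ref{Cor: Main} in \ref{Subsection: Cor}.

\section{Some ingredients}\label{Section: Ingredients}

\subsection{Functions that are constant along fibres}
Let $C$ be a reduced, irreducible analytic germ, and let $\rho:C\longrightarrow(\C^m,0)$ be holomorphic. Write $R(\rho)\subseteq\cO_C$ for the ring of functions whose differentials vanish on $\ker(d\rho)$ at general points of $C$. It is a module over $\C\{w\}=\C\{w_1,\ldots,w_m\}$.

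\begin{lem}\label{Lemma: Finite}
Assume that $\dim\rho^{-1}(0)\leq e$, and that $d\rho$ has rank at most $\dim C-e$ on the smooth locus of $C$.
\begin{itemize}
\item[(i)] The generic rank of $d\rho$ is $\dim C-e$, and $R(\rho)$ is a finitely generated $\C\{w\}$-module.
\item[(ii)] If $m=\dim C-e+1$, then some $\delta\in\C\{w\}$ satisfies $\delta\circ\rho=0$ and $d\delta_{\rho(c)}\neq0$ for general $c\in C$.
\end{itemize}
\end{lem}

\begin{proof}
Choose $\zeta:C\longrightarrow(\C^e,0)$ such that $(\zeta,\rho)$ is finite. There are arbitrarily small representatives for which $(\zeta,\rho):C\longrightarrow D\times D'$ is a finite map to a product of polydiscs. The fibres of $\rho$ then have dimension at most $e$. The rank hypothesis and upper semicontinuity show that they have dimension at least $e$ at every point. This gives the generic rank. It also shows that $\zeta$ maps each irreducible component of a fibre onto $D$, so that each such component meets $C_0:=\zeta^{-1}(0)$.

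Suppose that $h\in R(\rho)$ vanishes on $C_0$. For general $c\in C$, the function $h$ is constant on the irreducible component of $\rho^{-1}(\rho(c))$ through $c$. Hence $h(c)=0$. It follows that $R(\rho)$ embeds in the finite $\C\{w\}$-module $\cO_{C_0}$, proving (i).

We also see that $\rho(C)=\rho(C_0)$ is analytic of dimension $\dim C-e$. In case (ii), the prime ideal $\ker(\rho^*)$ therefore has a single generator $\delta$. Some partial derivative of $\delta$ is not divisible by $\delta$, and so does not vanish identically on $\rho(C)$.
\end{proof}

The next lemma is a version of the composite function theorems of Moussu--Tougeron \cite{MT} and Malgrange \cite{Malgrange}.

\begin{lem}\label{Lemma: Descent}
Assume that $C$ is normal, that $\rho$ is flat, and that $\rho$ is a submersion outside an analytic subset of codimension at least two. Then $R(\rho)=\rho^*\C\{w\}$.
\end{lem}

\begin{proof}
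Lemma \ref{Lemma: Finite} applies with $e=\dim C-m$, so that $R(\rho)$ is finitely generated. Where $\rho$ is a submersion, each $h\in R(\rho)$ is locally a function of $\rho$. We may thus write $dh=\sum_i(\partial_ih)\,d\rho_i$ there. The functions $\partial_ih$ extend to $C$ by normality, and they belong to $R(\rho)$. The commuting operators $\partial_i$ define an integrable connection on $R(\rho)$. A finite $\C\{w\}$-module with an integrable connection is generated by its horizontal elements. Here these are the constants.
\end{proof}

\subsection{The differential of the Gaudin system}
The map $x\mapsto L_x$ identifies $\g^d$ with the matrix polynomials having leading term $a\lambda^d$. Set
$$\ell_i:=\mu-a_i\lambda^d\quad\text{and}\quad\widehat B:=\ell_1\cdots\ell_n+V_{nd-1},$$
and note that $\dim\widehat B=dn^2-u$. Our system extends to the map
$$\widehat F:\g^d\longrightarrow\widehat B,\qquad x\mapsto P_x.$$
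The subspace $B\subseteq\widehat B$ is obtained by prescribing the polynomials $P(z_i,\mu)$. The characteristic polynomial is a submersion on the regular elements of $\g$, and its fibres there are the regular orbits \cite{Kostant}. Since $L_x(z_i)=q'(z_i)x_i$, it follows that $M$ is an open subscheme of $\widehat F^{-1}(B)$. It also follows that $q$ vanishes nowhere on $Z_x$ if $x\in M$.

Let $I_x\subseteq\C[\lambda,\mu]$ be the ideal generated by the entries of the adjugate matrix $\adj(A_x)$. Its zero set is $Z_x$, and it contains $P_x$, $\partial_\lambda P_x$, and $\partial_\mu P_x$.

\begin{lem}\label{Lemma: Reduction}
Let $R$ be a commutative $\C$-algebra, let $x\in R\otimes\g^d$, and set $A:=A_x$. Let $\xi$ be an $n\times n$ matrix over $R[\lambda,\mu]$ such that $\tr(\adj(A)\xi)$ has weight less than $nd$. Then
$$\xi=\xi_0+A\phi+\phi'A,$$
where $\phi$ and $\phi'$ are traceless matrices over $R[\lambda,\mu]$, and $\xi_0$ is a matrix over $R[\lambda]$ of degree less than $d$. In particular, $\tr(\adj(A)\xi)=\tr(\adj(A)\xi_0)$.
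\end{lem}

\begin{proof}
Suppose that $\xi$ has weight $k\geq d$, and let $\xi'$ be its part of weight $k$. The top-weight part of $A$ is $A_\infty:=\mathrm{diag}(\ell_1,\ldots,\ell_n)$. Our hypothesis therefore gives
$$\sum_i\xi'_{ii}\prod_{j\neq i}\ell_j=0.$$
Reducing modulo $\ell_i$, we find that $\xi'_{ii}=\ell_i\phi_{ii}$ with $\sum_i\phi_{ii}=0$. For $i\neq j$, the entry $\xi'_{ij}$ lies in $(\mu,\lambda^d)=(\ell_i,\ell_j)$. Hence $\xi'=A_\infty\phi+\phi'A_\infty$ for traceless matrices $\phi,\phi'$ of weight $k-d$. Subtracting $A\phi+\phi'A$ from $\xi$ lowers its weight and leaves $\tr(\adj(A)\xi)$ unchanged. We conclude by induction, since polynomials of weight less than $d$ do not involve $\mu$.
\end{proof}

Given $x\in M$, let $\Theta_{M,x}$ be the module of germs of vector fields at $x$. Let $I\subseteq\cO_{M,x}[\lambda,\mu]$ be generated by the entries of $\adj(A_{x'})$, regarded as functions of $x'\in M$.

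\begin{prop}\label{Prop: Cokernel}
The following statements hold.
\begin{itemize}
\item[(i)] We have $\mathrm{im}(d\widehat F_x)=V_{nd-1}\cap I_x$ for $x\in\g^d$, and $\mathrm{im}(dF_x)=U\cap I_x$ for $x\in M$. In particular, $x\in M$ is a critical point of $F$ if and only if $Z_x\neq\emptyset$.
\item[(ii)] If $x\in M$, then the inclusion $U\subseteq\C[\lambda,\mu]$ induces an injection
$$\iota:(\cO_{M,x}\otimes U)/dF(\Theta_{M,x})\longrightarrow\cO_{M,x}[\lambda,\mu]/I.$$
\end{itemize}
\end{prop}

\begin{proof}
A tangent vector to $\g^d$ is a matrix polynomial $\dot L$ of degree less than $d$, and $d\widehat F(\dot L)=-\tr(\adj(A)\dot L)$. At a point of $M$, this vector is tangent to $M$ if and only if its image lies in $U$. Now apply Lemma \ref{Lemma: Reduction} with $R=\C$ and with $R=\cO_{M,x}$. The last assertion of (i) holds because $q\in U$ vanishes nowhere on $Z_x$.
\end{proof}

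\subsection{Spectral sheaves}
Each $P\in\widehat B$ defines a projective curve $Y_P$ in the total space of $\cO_{\mathbb P^1}(d)$, with a degree-$n$ projection $\pr:Y_P\longrightarrow\mathbb P^1$. This projection is unramified over $\infty$, so that $Y_P$ is reduced. We use the spectral correspondence \cite{BNR,Beauville,Schaub} in the following form.

A point $x\in\widehat F^{-1}(P)$ determines a torsion-free sheaf $\cF_x$ of rank one on $Y_P$, extending $\mathrm{coker}(A_x)$ and satisfying $\pr_*\cF_x=\cO^{\oplus n}$. Conversely, let $\cF$ be a torsion-free sheaf of rank one with a trivialization of $\pr_*\cF$. Multiplication by $\mu$ is then a matrix polynomial of degree $d$ with characteristic polynomial $P$. Its leading coefficient becomes $a$ after a change of trivialization.

The fibre of $\cF_x$ at $p\in\C^2$ is the cokernel of $A_x(p)$. Hence $\cF_x$ is invertible precisely outside $Z_x$.

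\begin{lem}\label{Lemma: Density}
Suppose that $x\in\g^d$ and $Z\subseteq Z_x$. There are points $x'$ arbitrarily close to $x$ with $P_{x'}=P_x$ and $Z_{x'}=Z$.
\end{lem}

\begin{proof}
Set $Y:=Y_{P_x}$. A general map from $\cF_x$ to a sufficiently ample line bundle $\mathcal N$ is injective. Hence $\cF_x\cong\mathcal I_E\otimes\mathcal N$ for a finite subscheme $E\subseteq Y$. On a reduced curve in a smooth surface, every finite subscheme is a flat limit of reduced subschemes of the smooth locus \cite{BGS}; see \cite{AIK} for integral curves. Deform the part of $E$ outside $Z$ in this way, and keep the part supported on $Z$ fixed.

We obtain a flat family of sheaves $\cF_s$ over a disc, with $\cF_0=\cF_x$. For small $s\neq0$, the sheaf $\cF_s$ fails to be invertible exactly on $Z$. The trivial bundle on $\mathbb P^1$ is rigid, so that the trivialization of $\pr_*\cF_0$ extends to $\pr_*\cF_s$. This gives a family of matrix polynomials through $L_x$. Their leading coefficients have the same distinct eigenvalues as $a$, and can be conjugated to $a$ by matrices tending to the identity.
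\end{proof}

\begin{cor}\label{Cor: Fibres}
In each fibre of $\widehat F$, the points with $Z_x\neq\emptyset$ form a subset of dimension at most $u-1$.
\end{cor}

\begin{proof}
The points with $Z_x=\emptyset$ are dense in the fibre by Lemma \ref{Lemma: Density}. The fibre is smooth and $u$-dimensional at these points by Proposition \ref{Prop: Cokernel}(i).
\end{proof}

\subsection{The critical locus}
Consider the schemes
\begin{align*}
\widehat\Gamma&:=\{(x,p)\in\g^d\times\C^2:\adj(A_x(p))=0\},\\
\widehat\Delta&:=\{(P,p)\in\widehat B\times\C^2:P(p)=0,\ dP_p=0\},
\end{align*}
and the morphism $\widehat\psi:\widehat\Gamma\longrightarrow\widehat\Delta$, $(x,p)\mapsto(P_x,p)$. Changing base to $B$ and restricting to $M$, we obtain a morphism
$$\psi:\Gamma\longrightarrow\Delta,\qquad\Gamma\subseteq M\times\C^2,\quad\Delta\subseteq B\times\C^2.$$
The diagonal entries of $\adj(A_x)$ have top-weight parts $\prod_{j\neq i}\ell_j$, whose only common zero is the origin. The projection $\Gamma\longrightarrow M$ is therefore finite. Its image is the critical locus of $F$, and in terms of analytic local rings we have
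\begin{equation}\label{Equation: Sum}
\cO_{M,x}[\lambda,\mu]/I=\bigoplus_{p\in Z_x}\cO_{\Gamma,(x,p)}.
\end{equation}
Each $\cO_{\Delta,(P_x,p)}$ is finite over $\cO_{B,P_x}$, since the spectral curve has isolated singularities. Moreover,
\begin{equation}\label{Equation: Tjurina}
\cQ_x=\bigoplus_{p\in Z_x}\cO_{\Delta,(P_x,p)}/\m_{B,P_x}\cO_{\Delta,(P_x,p)}.
\end{equation}

\begin{prop}\label{Prop: Flat}
The morphism $\psi$ is flat, with Cohen--Macaulay fibres of dimension $u-1$.
\end{prop}

\begin{proof}
It suffices to treat $\widehat\psi$. The $(n-1)\times(n-1)$ minors define a Cohen--Macaulay variety of codimension four in $\g$ \cite{HE}. Its preimage under the submersion $(x,p)\mapsto A_x(p)$ is $\widehat\Gamma$, which is thus Cohen--Macaulay of dimension $dn^2-2$. Since $1,\lambda,\mu\in V_{nd-1}$, the scheme $\widehat\Delta$ is smooth of dimension $dn^2-u-1$. The two dimensions differ by $u-1$, and this bounds the dimensions of the fibres by Corollary \ref{Cor: Fibres}. An equidimensional morphism from a Cohen--Macaulay scheme to a smooth one is flat and has Cohen--Macaulay fibres.
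\end{proof}

Crooks and R\"oser \cite{CR} compute the rank of a Mishchenko--Fomenko system along its critical locus, at suitable subregular semisimple points. We need a finer statement of this kind. Let $\m_p\subseteq\C[\lambda,\mu]$ be the maximal ideal of $p\in\C^2$, and consider the Zariski-open subset
$$\Gamma^\circ:=\{(x,p)\in\Gamma:I_x=\m_p\}.$$

\begin{lem}\label{Lemma: Smooth}
The morphism $\psi$ is smooth at each point of $\Gamma^\circ$.
\end{lem}

\begin{proof}
It again suffices to treat $\widehat\psi$. Suppose that $I_x=\m_p$. The matrix $A_x(p)$ has corank exactly two, as otherwise $I_x\subseteq\m_p^2$. Hence $\widehat\Gamma$ is smooth at $(x,p)$, and we must show that $d\widehat\psi$ is surjective there.

Translations of $(\lambda,\mu)$ act compatibly on $\widehat\Gamma$ and $\widehat\Delta$. We therefore need only lift the tangent vectors $(\dot P,0)$, where $\dot P\in V_{nd-1}\cap\m_p^2$. Since $\m_p^2=\m_pI_x$, we may write $\dot P=\tr(\adj(A_x)\xi)$ with $\xi(p)=0$. Lemma \ref{Lemma: Reduction} replaces $\xi$ with a matrix polynomial $\xi_0$ of degree less than $d$, such that
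$$\xi_0(p)\in A_x(p)\g+\g A_x(p).$$
The right-hand side is the tangent space to the matrices of corank two. Taking $\dot L=-\xi_0$ gives the required lift.
\end{proof}

\begin{lem}\label{Lemma: Cusp}
If $Z_x=\{p\}$ and $p$ is a node or an ordinary cusp of the spectral curve, then $I_x=\m_p$.
\end{lem}

\begin{proof}
Since $P_x$ has multiplicity two at $p$, the matrix $A_x(p)$ has corank two. Row and column operations over $\cO_{\C^2,p}$ reduce $A_x$ to an identity block and a $2\times2$ block. The entries of the latter generate $I_x$, so that $P_x\in I_x^2$ near $p$.

If $I_x\neq\m_p$, there are local coordinates $s,y$ with $I_x\subseteq(y,s^2)$. Then $P_x\in(y^2,ys^2,s^4)$. The ideal $(y^2,ys,s^3)$ has colength four and contains $P_x$, $\partial_sP_x$, and $\m_p\,\partial_yP_x$. The Tjurina number at $p$ is therefore at least three. This is a contradiction, as nodes and cusps have Tjurina numbers one and two.
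\end{proof}

\section{The proof of Theorem \ref{Thm: Main}}\label{Section: Proof}

\subsection{A stability criterion}
In this subsection, $F:(M,x)\longrightarrow(\C^u,0)$ is an arbitrary germ of an integrable system. Let $X_1,\ldots,X_u$ be the Hamiltonian vector fields of its components, and set
$$\cT:=\cO_{M,x}^{\oplus u}/dF(\Theta_{M,x}).$$
We have $X_i(dF(\xi))=dF([X_i,\xi])$ for every vector field $\xi$, so that each $X_i$ acts on $\cT$. Let $\cK\subseteq\cT$ be the joint kernel of these operators. It contains the \textit{basic} elements $[\eta\circ F]$, where $\eta\in\C\{w\}^{\oplus u}$.

The proof of the next result follows Mather's homotopy method \cite{Mather}. As in the Lagrangian deformation theory of \cite{SvS,Garay}, the main point is a finiteness statement.

\begin{prop}\label{Prop: Criterion}
Assume the following:
\begin{itemize}
\item[(a)] the critical points in $F^{-1}(0)$ form a set of dimension at most $u-1$;
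\item[(b)] near a general point of each irreducible component of the critical locus, the sheaf $\cT$ is isomorphic to the structure sheaf of a submanifold;
\item[(c)] every element of $\cK$ is basic.
\end{itemize}
Then $F$ is stable at $x$. If $F$ and a deformation of it are complexifications of real-analytic data, the trivialization can be chosen to be real.
\end{prop}

\begin{proof}
Let $(\omega_t,F_t)$ be an integrable deformation with $k$ parameters, and consider the map $\mathbf F:=(F_t,t)$ on $M\times\C^k$. Define $X_i$, $\cT_k$, and $\cK_k$ as above, now using functions on $M\times\C^k$ and vector fields tangent to $M$. Note that $\cK_k$ is a $\C\{w,t\}$-module. Its basic elements are the classes $[\eta\circ\mathbf F]$ with $\eta\in\C\{w,t\}^{\oplus u}$. We will show that all of its elements are basic. In doing so, we may assume that $x$ is a critical point.

\textit{Step 1: $\cT_k$ is Cohen--Macaulay of codimension two.} The restriction of $F$ to its critical locus has rank at most $u-1$. Its fibres near $x$ have dimension at most $u-1$, by (a). This locus therefore has codimension at least two, and so does the critical locus of $\mathbf F$. Both maps in the complex
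$$0\longrightarrow\cO^{\oplus u}\xrightarrow{(X_1,\ldots,X_u)}\cO^{\oplus 2u}\xrightarrow{\ dF_t\ }\cO^{\oplus u}$$
have rank $u$ off the critical locus. The complex is exact by the Buchsbaum--Eisenbud criterion \cite{BE}, which proves the claim. In particular, $\cT_k$ has no embedded primes. The same reasoning applies to $\cT_{k-1}=\cT_k/t_k\cT_k$, so that $t_k$ is not a zero divisor on $\cT_k$.

\textit{Step 2: $\cK_k$ is finitely generated.} Let $C$ be an irreducible component of the support of $\cT_k$, with its reduced structure. It has dimension $2u-2+k$. Its intersection with $\{t=0\}$ thus contains a component of the critical locus of $F$. By (b), near a general point of that component we have $\cT_k\cong\cO/J$, where $J$ contains two functions with independent differentials. These functions generate $J$, since the support has codimension two. At general points of $C$, it follows that $\cT_k\cong\cO_C$ and that $\mathbf F$ has corank one.

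Apply Lemma \ref{Lemma: Finite} to $\rho:=\mathbf F\vert_C$ with $e=u-1$, and let $\delta\in\C\{w,t\}$ be the resulting function. At a general point of $C$, the image of $d\rho$ is the hyperplane $\ker(d\delta)$. The image of $d\mathbf F$ is then the same hyperplane. Hence
$$\epsilon_C:\cT_k\longrightarrow\cO_C,\qquad[g]\mapsto\sum_{i=1}^u\Big(\frac{\partial\delta}{\partial w_i}\circ\rho\Big)\,g_i\big\vert_C$$
is well-defined, and is an isomorphism at general points of $C$.

The flows of the $X_i$ preserve $\mathbf F$. At general points of $C$, these fields are therefore tangent to the fibres of $\rho$. They span a space of dimension $u-1$ there, which must be $\ker(d\rho)$. Since $\epsilon_C$ commutes with the $X_i$, we obtain $\epsilon_C(\cK_k)\subseteq R(\rho)$. The sum of the maps $\epsilon_C$ over all components is injective by Step 1. Lemma \ref{Lemma: Finite}(i) now shows that $\cK_k$ is finitely generated.

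\textit{Step 3: every element of $\cK_k$ is basic.} We use induction on $k$, the case $k=0$ being (c). Suppose that $s\in\cK_k$. Its image in $\cT_{k-1}$ lies in $\cK_{k-1}$, and is therefore basic. Hence $s=s_0+t_ks_1$ with $s_0$ basic and $s_1\in\cT_k$. We have $t_kX_is_1=0$ for all $i$, so that $s_1\in\cK_k$ by Step 1. Step 2 and Nakayama's lemma complete the induction.

\textit{Step 4: the deformation is trivial.} Differentiating $X_iF_t=0$ with respect to $t_k$ gives
$$X_i(\partial_{t_k}F_t)=-dF_t(\partial_{t_k}X_i).$$
Thus $[\partial_{t_k}F_t]\in\cK_k$, and Step 3 yields
$$\partial_{t_k}F_t=dF_t(\xi)+\eta\circ\mathbf F$$
for some $\xi$ and $\eta$. The vector fields $\partial_{t_k}-\xi$ and $\partial_{t_k}+\eta$ are then $\mathbf F$-related. Their flows identify our deformation with one that is independent of $t_k$. Repeating this for the remaining parameters proves triviality. In the real case, one first replaces $\xi$ and $\eta$ with their averages under complex conjugation.
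\end{proof}

\subsection{The proof of Theorem \ref{Thm: Main}(i)}\label{Subsection: i}
We return to the Gaudin system, and assume that $U\longrightarrow\cQ_x$ is surjective. This means that the curves parametrized by $B$ form a versal deformation of the multigerm of $\{P_x=0\}$ at $Z_x$. Fix a small neighbourhood $\Omega\subseteq\C^2$ of $Z_x$. Near each $(P_x,p)$ with $p\in Z_x$, we have the following standard consequences of versality \cite{Looijenga,GLS}:
\begin{itemize}
\item[(V1)] $\Delta$ is smooth of dimension $u-1$;
\item[(V2)] for $(P,p')$ outside an analytic subset of $\Delta$ of dimension at most $u-2$, the point $p'$ is a node and is the only singular point of $\{P=0\}$ in $\Omega$;
\item[(V3)] for $(P,p')$ outside an analytic subset of $\Delta$ of dimension at most $u-3$, the point $p'$ is a node or an ordinary cusp.
\end{itemize}
Indeed, versality is an open condition, and it makes the jet and multijet extensions of the family transverse to all contact orbits. Singular jets have codimension three, those that are not nodes have codimension four, and those that are neither nodes nor cusps have codimension five. Pairs of singular jets have codimension six.

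\begin{lem}\label{Lemma: Normal}
Near each $(x,p)$ with $p\in Z_x$, the space $\Gamma$ is normal and $\Gamma\setminus\Gamma^\circ$ has codimension at least two.
\end{lem}

\begin{proof}
Proposition \ref{Prop: Flat} and (V1) show that $\Gamma$ is Cohen--Macaulay of dimension $2u-2$. If $x'$ is close to $x$, then $Z_{x'}\subseteq\Omega$. Lemma \ref{Lemma: Cusp} thus implies that $\Gamma\setminus\Gamma^\circ$ lies over the exceptional set in (V2).

Consider a point $(P,p')\in\Delta$ for which $p'$ is a node or a cusp. Lemmas \ref{Lemma: Density} and \ref{Lemma: Cusp} show that $\Gamma^\circ$ is dense in the fibre of $\psi$ over this point. The part of $\Gamma\setminus\Gamma^\circ$ lying over such points therefore has dimension at most $(u-2)+(u-2)$. The remaining part has dimension at most $(u-3)+(u-1)$, by (V3). This proves the codimension bound. Finally, $\Gamma^\circ$ is smooth by Lemma \ref{Lemma: Smooth} and (V1), so that $\Gamma$ is normal by Serre's criterion.
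\end{proof}

We now verify the hypotheses of Proposition \ref{Prop: Criterion}. Hypothesis (a) follows from Proposition \ref{Prop: Cokernel}(i) and Corollary \ref{Cor: Fibres}.

By Lemma \ref{Lemma: Normal}, a general critical point $x'$ near $x$ is the image of a point of $\Gamma^\circ$. The fibre of $\Gamma\longrightarrow M$ over any such $x'$ is a single reduced point. Near $x'$, this finite map therefore embeds the manifold $\Gamma^\circ$ as the critical locus. The injection $\iota:\cT\longrightarrow\cO_\Gamma$ is an isomorphism there, since its image contains the unit $q$. This proves (b), and shows that $F$ has corank one on $\Gamma^\circ$.

The Hamiltonian flows preserve $P_{x'}$ and the critical locus. They consequently act on $\Gamma^\circ$ and fix the second coordinate, which moves continuously in the finite singular set of $\{P_{x'}=0\}$. Comparing dimensions, we see that the $X_i$ span $\ker(d\psi)$ on $\Gamma^\circ$. We also see that $X_i(\iota(s))=\iota(X_is)$ on $\Gamma^\circ$ for all $s\in\cT$.

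Now suppose that $s\in\cK$. The previous paragraph shows that each component of $\iota(s)$ in \eqref{Equation: Sum} belongs to $R(\psi)$. Proposition \ref{Prop: Flat}, Lemma \ref{Lemma: Smooth}, Lemma \ref{Lemma: Normal}, and (V1) allow us to apply Lemma \ref{Lemma: Descent}. We obtain
$$\iota(s)=\psi^*h\quad\text{for some}\quad h\in\bigoplus_{p\in Z_x}\cO_{\Delta,(P_x,p)}.$$
By \eqref{Equation: Tjurina} and Nakayama's lemma, $\cO_{B,P_x}\otimes U$ surjects onto this direct sum. Choose a preimage $\eta$ of $h$. Then $\iota(s)=\iota([\eta\circ F])$, and the injectivity of $\iota$ gives $s=[\eta\circ F]$. This verifies (c), and Theorem \ref{Thm: Main}(i) follows.

\subsection{The proof of Theorem \ref{Thm: Main}(ii)}\label{Subsection: ii}
We construct integrable deformations by adding a pole with a small residue and then reducing. Fix $x\in M$. Choose $z\in\C\setminus\{z_1,\ldots,z_d\}$ such that $b:=L_x(z)$ has distinct eigenvalues. This excludes only finitely many values, and it ensures that $\lambda-z$ vanishes nowhere on $Z_x$.

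\begin{lem}\label{Lemma: Deformation}
For all $y_0$ in a dense subset of $\g$, there is a one-parameter integrable deformation $(\omega,F_t)$ of the germ of $F$ at $x$ such that
$$\iota\big([\partial_tF_t\vert_{t=0}]\big)=\frac{q(\lambda)}{\lambda-z}\,\tr\big(\adj(\mu-b)\,y_0\big).$$
\end{lem}

\begin{proof}
Given $x'\in M$, $y\in\g$, and $t\in\C$, set
$$\Pi_t(x',y):=\det\Big(A_{x'}-\frac{t\,q(\lambda)}{\lambda-z}\,y\Big).$$
The only finite pole of $(\Pi_t-P_{x'})/q$ is at $\lambda=z$. Separating the principal part there, we obtain
\begin{equation}\label{Equation: Principal part}
\Pi_t(x',y)=G_t(x',y)+q(\lambda)\sum_{1\leq k\leq j\leq n}t^k\,Q_{jk}(x',y,t)\,\frac{\mu^{n-j}}{(\lambda-z)^k},
\end{equation}
with $G_t(x',y)\in B$ and $G_0(x',y)=P_{x'}$. The functions $Q_{jk}$ are polynomial in $t$, since poles of order at least $k$ occur only in terms divisible by $t^k$.

Note that $Q_{jk}(x,y,0)$ is $q(z)^{k-1}$ times the coefficient of $\lambda^{j-k}\mu^{n-j}$ in $\det(\mu-y-\lambda b)$. Each $Q_{jj}$ is an invariant of $y$ alone. The tuple $Q':=(Q_{jk})_{k<j}$, evaluated at $(x,y,0)$, is thus the Mishchenko--Fomenko system with shift $b$.

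Apply Lemma \ref{Lemma: Density} and Proposition \ref{Prop: Cokernel}(i) to this last system. For $y_0$ in a dense subset of $\g$, they show that the orbit $O'$ of $y_0$ is regular and that $Q'(x,\cdot,0)\vert_{O'}$ is a submersion at $y_0$. Its fibre through $y_0$ is Lagrangian. Choose a Lagrangian germ $\Lambda\subseteq O'$ through $y_0$ that is transverse to this fibre. The implicit function theorem gives a holomorphic map $y(x',t)\in\Lambda$, defined near $(x,0)$, with
$$y(x,0)=y_0\quad\text{and}\quad Q_{jk}(x',y(x',t),t)=Q_{jk}(x,y_0,0)\quad\text{for all }j,k.$$
Set $F_t(x'):=G_t(x',y(x',t))$, so that $F_0=F$.

We claim that $F_t$ is integrable. For $t\neq0$, the components of $(G_t,Q')$ are integrals of the Gaudin system with poles $z_1,\ldots,z_d,z$ and residues $(x',ty)$. They therefore commute on $M\times O'$ with respect to $\omega+t\omega'$, where $\omega'$ is the symplectic form on $O'$. Suppose that $F_t$ is a submersion at $x'$. Then $(G_t,Q')$ is a submersion at $(x',y(x',t))$, and its level set through this point is Lagrangian. The graph of $y(\cdot,t)$ embeds the fibre of $F_t$ through $x'$ into this level set. The image lies in $M\times\Lambda$, where $\omega'$ vanishes. Hence the fibre of $F_t$ is Lagrangian for $\omega$. The components of $F_t$ thus commute for a dense set of $(x',t)$, and so for all $(x',t)$.

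Finally, substitute $y=y(x',t)$ in \eqref{Equation: Principal part} and differentiate at $t=0$. The derivative of the left-hand side is $-q\,\tr(\adj(A_{x'})y)/(\lambda-z)$, which is zero in \eqref{Equation: Sum}. On the right-hand side, the $Q_{jk}$ are now constants satisfying
$$\sum_jQ_{j1}\mu^{n-j}=-\tr(\adj(\mu-b)y_0).$$
This gives the stated formula.
\end{proof}

Assume that $F$ is stable at $x$, and let $f$ be the rational function in Lemma \ref{Lemma: Deformation}. Differentiating a trivialization of $F_t$ shows that $[\partial_tF_t\vert_{t=0}]=[\eta\circ F]$ for some $\eta\in\cO_{B,P_x}\otimes U$. Hence $\psi^*(f-\eta)=0$ at each $(x,p)$ with $p\in Z_x$. Flat local homomorphisms are injective, so that $f=\eta$ in each $\cO_{\Delta,(P_x,p)}$ by Proposition \ref{Prop: Flat}. By \eqref{Equation: Tjurina}, the class of $f$ in $\cQ_x$ lies in the image of $U$.

It remains to show that these classes span $\cQ_x$. As $y_0$ varies, the polynomials $\tr(\adj(\mu-b)y_0)$ span all polynomials in $\mu$ of degree less than $n$. As $z$ varies, the elements $(\lambda-z)^{-1}$ span the image of $\C[\lambda]$ in the finite-dimensional algebra $\cQ_x$. This algebra is generated over $\C[\lambda]$ by $1,\mu,\ldots,\mu^{n-1}$, and $q$ is invertible in it. We conclude that $U\longrightarrow\cQ_x$ is surjective, which proves Theorem \ref{Thm: Main}(ii).

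\subsection{The proof of Corollary \ref{Cor: Main}}\label{Subsection: Cor}
A quotient algebra of $\C[\lambda,\mu]$ of dimension at most $n-1$ is spanned by polynomials of ordinary degree at most $n-2$. These lie in $V_{(n-1)d-1}$, and $q$ is invertible in $\cQ_x$. This gives the first assertion of (i). If $n=2$, the relation $\partial_\mu P_x=0$ eliminates $\mu$. The algebra $\cQ_x$ is then a quotient of $\C[\lambda]$, while $V_{d-1}$ consists of the polynomials in $\lambda$ of degree less than $d$. This gives the second assertion.

Before turning to (ii) and (iii), suppose that $F$ is stable at $x$ and that $Z_x$ is a single point. Theorem \ref{Thm: Main}(ii) and Lemma \ref{Lemma: Normal} show that the critical locus is irreducible at $x$. A product of two singular germs has a reducible critical locus. Hence $x$ is indecomposable.

To prove (ii), take $n=2$, $d=2r-1$, $a=\mathrm{diag}(1,-1)$, and distinct non-zero real numbers $z_1,\ldots,z_d$. Define $x$ by
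$$L_x(\lambda)=\begin{pmatrix}\lambda^{2r-1}&\lambda^r\\ \lambda^r&-\lambda^{2r-1}\end{pmatrix}.$$
Each $x_i=L_x(z_i)/q'(z_i)$ is non-zero, traceless, and Hermitian. Let $O_i$ be its adjoint orbit. The Hermitian matrices in $O_i$ form a two-sphere, and the product of these spheres is a real form of the system containing $x$. We have
$$I_x=(\mu,\lambda^r),\qquad P_x=\mu^2-\lambda^{2r}(1+\lambda^{2r-2}),\qquad\cQ_x\cong\C[\lambda]/(\lambda^{2r-1}).$$
Part (i) shows that $F$ is stable at $x$. Its corank is $\dim U/(U\cap I_x)=r$, by Proposition \ref{Prop: Cokernel}(i).

To prove (iii), take $d=1$ and $z_1=0$. Realize $Y$ as $\{f=0\}$ at $p:=(1,0)$. By finite determinacy \cite{GLS}, there is an integer $k$ such that every function congruent to $f$ modulo $\m_p^k$ defines a germ isomorphic to $Y$. If $n\geq k+2$, the elements of $B$ congruent to $f$ form a non-empty affine space modelled on $\lambda(\m_p^k\cap V_{n-2})$. Let $P$ be a general such element.

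The plane curve $Y_P$ is smooth at infinity. By Bertini's theorem, it is smooth at the finite points outside $\{p\}\cup\{\lambda=0\}$. It is also smooth at its finitely many points on $\{\lambda=0\}$, since $\partial_\lambda P$ can be varied at each of them. If $Y_P$ were a union of two curves, their intersection number would be at least $n-1$ and concentrated at $p$. This is impossible once $n-1$ exceeds the $\delta$-invariant of $Y$. We may thus assume that $Y_P$ is integral.

The module $N$ is isomorphic to an ideal of finite colength in $\cO_Y$. There is consequently a torsion-free sheaf $\cF$ of rank one on $Y_P$ with germ $N$ at $p$. After twisting by an ample line bundle, we have $H^1(\cF)=0$. If $H^0(\cF)\neq0$, twisting down by a general point lowers $\dim H^0$ by one and preserves the vanishing of $H^1$. We may therefore assume that $H^0(\cF)=H^1(\cF)=0$, so that $\pr_*\cF\cong\cO(-1)^{\oplus n}$.

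The spectral correspondence now gives $\cF\otimes\pr^*\cO(1)\cong\cF_x$ for some $x\in\g$ with $P_x=P$ and $Z_x=\{p\}$. The element $x$ is regular because $Z_x$ does not meet $\{\lambda=0\}$. It has the prescribed characteristic polynomial, and so belongs to $O_1$. Finally, $\dim\cQ_x$ is the Tjurina number of $Y$. Part (i) shows that $F$ is stable at $x$ when $n$ is large, completing the proof.

\end{document}
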